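\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\biort}{biort}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\spn}{span}

\title{Uncountable Biorthogonal Systems in Smooth Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\mathrm{ZFC}$ that every Banach space of density at least $\aleph_3$ with a G\^ateaux smooth norm, or just with a fragmentable dual ball, has an uncountable biorthogonal system. We also force a G\^ateaux smooth space of density $\aleph_2$ with no such system, so the bound is exact. The second result strengthens a theorem of Brech and Koszmider.
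\end{abstract}

\maketitle

\section{Introduction}

Every separable Banach space carries a system of coordinates of some kind, and a large part of the nonseparable theory asks how much of this survives at uncountable densities (see \cite{HMVZ}). The answers often depend on the axioms of set theory. This happens already for the following very weak notion of coordinates.

\begin{definition}
A \emph{biorthogonal system} in a Banach space $X$ is a family $\langle (x_i,g_i):i\in I\rangle$ in $X\times X^*$ such that, for all $i,j\in I$,
\begin{enumerate}[label=(\arabic*)]
\item $g_i(x_i)=1$, and
\item $g_i(x_j)=0$ if $i\neq j$.
\end{enumerate}
The supremum of the sizes of these systems is denoted by $\biort(X)$.
\end{definition}

Every infinite-dimensional space has an infinite biorthogonal system. The analogous statement one cardinal higher is not a theorem of $\mathrm{ZFC}$.

\begin{theorem}[Kunen, see \cite{Negrepontis}]
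Under $\mathrm{CH}$, there is a nonseparable space $C(K)$ without uncountable biorthogonal systems.
\end{theorem}

Shelah \cite{Shelah} built an example of a different kind from $\diamondsuit$. Forcing axioms have the opposite effect.

\begin{theorem}[Todor\v{c}evi\'c, \cite{Todorcevic}]
Under Martin's Maximum, every nonseparable Banach space has an uncountable biorthogonal system.
\end{theorem}

It is then natural to ask how large a space without uncountable biorthogonal systems can be. Its dual is weak$^*$ separable, so its density is at most $2^{\aleph_0}$. The examples of Kunen and Shelah have density $\aleph_1$. The next cardinal was reached by a forcing construction that goes back to Baumgartner--Shelah \cite{BS}, Rabus \cite{Rabus} and Juh\'asz--Soukup \cite{JS}.

\begin{theorem}[Brech--Koszmider, \cite{BK}]\label{thm-BK}
It is consistent that there is a space $C(K)$ of density $\aleph_2$ without uncountable biorthogonal systems.
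\end{theorem}

This leaves the following question.

\begin{question}\label{q-bound}
Is there a bound, independent of the value of $2^{\aleph_0}$, on the density of a Banach space without uncountable biorthogonal systems? Is $\aleph_2$ such a bound?
\end{question}

A bound of this type is known under a topological restriction: Hida \cite{Hida} showed that the weight of a compact space $K$ is at most $\biort(C(K))\cdot hL(K)^+$, where $hL$ is the hereditary Lindel\"of degree.

Spaces without uncountable biorthogonal systems are also important examples in renorming theory. Jim\'enez Sevilla and Moreno \cite{JM} proved that Kunen's space has no equivalent Fr\'echet smooth norm. Brech and Koszmider observed that the same holds for their space, and left open whether it has an equivalent G\^ateaux smooth norm. One may ask this more generally.

\begin{question}\label{q-smooth}
Can a space as in Theorem \ref{thm-BK} have an equivalent G\^ateaux smooth norm?
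\end{question}

We answer Question \ref{q-bound} for all spaces whose dual ball is fragmentable in the weak$^*$ topology, and hence for all G\^ateaux smooth spaces. We also answer Question \ref{q-smooth}. Our main result is a theorem of $\mathrm{ZFC}$.

\begin{theorem}\label{mainthm}
Let $X$ be a Banach space with an equivalent G\^ateaux smooth norm or, more generally, with a fragmentable dual ball. If $X$ is infinite-dimensional, then
\[
\dens(X)\leq\biort(X)^{++}.
\]
In particular, if $\dens(X)\geq\aleph_3$, then $X$ has an uncountable biorthogonal system.
\end{theorem}

Both successors are needed.

\begin{theorem}\label{mainthm2}
It is consistent with $\mathrm{ZFC}$ that there is a space $C(K)$ of density $\aleph_2$ which has an equivalent G\^ateaux smooth norm and has no uncountable biorthogonal system.
\end{theorem}

Thus $\aleph_2$ is exactly the largest density that a G\^ateaux smooth space without uncountable biorthogonal systems can have. Theorem \ref{mainthm} is a case of an inequality valid in every Banach space (Corollary \ref{cor-general}), in which a cardinal invariant of the dual ball takes the place of fragmentability. We do not know how to remove that invariant, so we do not settle Question \ref{q-bound} for arbitrary spaces. The space in Theorem \ref{mainthm2} comes from a modification of the forcing of \cite{BK}, and we make no claim about renormings of the original space.

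The proof of Theorem \ref{mainthm} takes place inside the union of a chain of elementary submodels. It combines two familiar devices. One is a maximal filter of closed sets belonging to a model (see \cite{Dow} for such arguments). The other is a sequence that escapes a model while its proper initial segments belong to it, as in Shelah's theory of approachability. The cardinal $\aleph_3$ is a threshold in other $\mathrm{ZFC}$ results too, such as Inamdar's theorem on strong chains \cite{Inamdar} and Zhang's polarized partition theorem \cite{Zhang}, although we use neither.

Section \ref{section-prelim} collects the background on fragmentability and elementary submodels. In Section \ref{section-bound} we prove an intersection lemma for chains of models and deduce Theorem \ref{mainthm}. In Section \ref{section-forcing} we define the forcing for Theorem \ref{mainthm2}, establish its density and amalgamation lemmas, and construct the smooth norm.

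\section{Preliminaries}\label{section-prelim}

Banach spaces are real and compact spaces are Hausdorff. The dual ball $B_{X^*}$ always carries the weak$^*$ topology. For $A\subseteq X$, $\dens(A)$ is the least size of a norm-dense subset of $A$. We follow \cite{DGZ} for notions of smoothness.

\begin{definition}
A compact space $K$ is \emph{fragmentable} if there is a metric $d$ on the set $K$ such that every nonempty subset of $K$ has nonempty relatively open subsets of arbitrarily small $d$-diameter.
\end{definition}

\begin{fact}[Ribarska, \cite{Rib2}]\label{fact-smooth}
If $X$ has an equivalent G\^ateaux smooth norm, then $B_{X^*}$ is fragmentable.
\end{fact}

Other spaces with a fragmentable dual ball, Asplund spaces among them, are discussed in \cite[Chapter 5]{Fabian}. We will use fragmentability through ordinal-valued functions. This is a reformulation of the well-ordered partitions of \cite{Rib1}.

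\begin{definition}
A \emph{rank function} on a compact space $K$ is a function $\rho$ from $K$ to the ordinals such that $\{p\in K:\rho(p)\geq\alpha\}$ is closed for every $\alpha$. We let $\fr(K)$ be the least infinite cardinal $\kappa$ such that some family of at most $\kappa$ rank functions separates the points of $K$.
\end{definition}

Characteristic functions of closed sets are rank functions, so $\fr(K)$ is always defined.

\begin{lemma}\label{lemma-max}
A rank function attains a maximum on every nonempty closed set.
\end{lemma}

\begin{proof}
Let $H$ be nonempty and closed, and let $\alpha=\sup\rho[H]$. If $\alpha$ is not a limit ordinal, it is attained. Otherwise, the sets $\{p\in H:\rho(p)\geq\beta\}$, for $\beta<\alpha$, are nonempty, closed and decreasing. Any point in their intersection has rank $\alpha$.
\end{proof}

\begin{lemma}\label{lemma-fr}
If $K$ is fragmentable, then $\fr(K)=\aleph_0$.
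\end{lemma}

\begin{proof}
Let $d$ witness fragmentability and fix $n<\omega$. Define closed sets $F_\alpha$ by letting $F_0=K$, taking intersections at limit stages, and obtaining $F_{\alpha+1}$ from a nonempty $F_\alpha$ by removing a nonempty relatively open set of $d$-diameter less than $2^{-n}$. The process ends with the empty set. Let $\rho_n(p)$ be the unique $\alpha$ with $p\in F_\alpha\setminus F_{\alpha+1}$. Then $\rho_n$ is a rank function, and $\rho_n(p)=\rho_n(q)$ implies $d(p,q)<2^{-n}$. Hence $\{\rho_n:n<\omega\}$ separates points.
\end{proof}

\subsection{Elementary submodels}

Until the end of Section \ref{section-bound}, $\theta$ is a regular uncountable cardinal and $\chi$ is a regular cardinal large enough for all the objects under discussion. The main case is $\theta=\omega_1$.

\begin{definition}
A \emph{$\theta$-chain} is a sequence $\langle M_\xi:\xi<\theta\rangle$ of elementary submodels of $H(\chi)$ such that
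\begin{enumerate}[label=(\arabic*)]
\item $|M_\xi|=\theta^+$ and $\theta^++1\subseteq M_\xi$ for all $\xi<\theta$, and
\item $M_\zeta\cup\{M_\zeta\}\subseteq M_\xi$ for all $\zeta<\xi<\theta$.
\end{enumerate}
\end{definition}

The union $M$ of a $\theta$-chain is an elementary submodel of $H(\chi)$. Every element of $M$ of size at most $\theta^+$ is a subset of $M$, and likewise for each $M_\xi$. We assume nothing about cardinal arithmetic, so $M$ need not be closed under countable sequences. The following covering property is a partial substitute.

\begin{lemma}\label{lemma-cover}
Let $M$ be the union of a $\theta$-chain. If $S\subseteq M$ and $|S|<\theta$, then there is $C\in M$ with $S\subseteq C$ and $|C|<\theta$.
\end{lemma}

\begin{proof}
Fix surjections $e_\gamma:\theta\to\gamma$ for $0<\gamma<\theta^+$. As $\theta$ is regular, every subset of $\theta^+$ of size less than $\theta$ is contained in $e_\gamma[\nu]$ for some $\gamma<\theta^+$ and $\nu<\theta$. So $[\theta^+]^{<\theta}$ has a cofinal subfamily of size $\theta^+$.

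Now $S\subseteq M_\xi$ for some $\xi<\theta$. Since $M_\xi\in M$, there is a cofinal subfamily of $[M_\xi]^{<\theta}$ of size $\theta^+$ that belongs to $M$. This family is a subset of $M$, and one of its members contains $S$.
\end{proof}

\section{Chains of models and the upper bound}\label{section-bound}

Let us first explain the plan. If we build a biorthogonal system by recursion, the danger is that at some limit stage the common kernel of the functionals chosen so far is too small. To avoid this, we fix a set $E$ of $\theta$ vectors that is unbounded along a $\theta$-chain with union $M$, and we only use functionals that vanish on $E$ and belong to $M$. Elementarity then keeps the common kernel large.

The difficulty is to find such functionals. The Hahn--Banach theorem provides functionals vanishing on $E$, but $E\notin M$, so elementarity does not place them in $M$. The next lemma does, and it is the only step that uses fragmentability.

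\subsection{The intersection lemma}

\begin{lemma}\label{key-lemma}
Let $M$ be the union of a $\theta$-chain. Let $K\in M$ be a compact space, and let $\mathcal R\in M$ be a family of fewer than $\theta$ rank functions separating the points of $K$. Suppose that $\langle G_\xi:\xi<\theta\rangle$ is a decreasing sequence of nonempty closed subsets of $K$, each of which belongs to $M$. Then $\bigcap_{\xi<\theta}G_\xi$ has an element in $M$.
\end{lemma}

\begin{proof}
Write $G=\bigcap_{\xi<\theta}G_\xi$, and interpret an empty intersection as $K$. Among the families of closed subsets of $K$ that are included in $M$, contain every $G_\xi$, and have the finite intersection property, choose a maximal one $\mathcal F$. Then $\mathcal F$ is closed under finite intersections, and it contains every closed set in $M$ that meets all of its members.

\begin{claim}\label{claim-constant}
Every $\rho\in\mathcal R$ is constant on some $H_\rho\in\mathcal F$.
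\end{claim}

\begin{proof}
Using Lemma \ref{lemma-max}, choose $H\in\mathcal F$ for which $\alpha=\max\rho[H]$ is least, and put
\[
H_\rho=\{p\in H:\rho(p)\geq\alpha\}.
\]
This set is closed and $\rho$ is constant on it. As $\mathcal R\subseteq M$, both $\rho$ and $H$ belong to $M$, and hence so does $H_\rho$. If $H'\in\mathcal F$, then $H\cap H'\in\mathcal F$, so $\max\rho[H\cap H']\geq\alpha$ by the choice of $H$. Thus $H_\rho$ meets $H'$. It follows that $H_\rho\in\mathcal F$.
\end{proof}

By compactness there is $p\in\bigcap\mathcal F\subseteq G$. Since $\mathcal R$ separates points, Claim \ref{claim-constant} gives
\begin{equation}\label{eq-singleton}
\bigcap_{\rho\in\mathcal R}H_\rho=\{p\}.
\end{equation}
The family $\{H_\rho:\rho\in\mathcal R\}$ may fail to be in $M$. However, by Lemma \ref{lemma-cover} it is included in some $\mathcal C\in M$ of size less than $\theta$, and we may assume that $\mathcal C$ consists of closed subsets of $K$.

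If $u\subseteq\mathcal C$ is finite and $G\cap\bigcap u=\emptyset$, then by compactness $G_\xi\cap\bigcap u=\emptyset$ for some $\xi<\theta$. There are fewer than $\theta$ finite subsets of $\mathcal C$, so there is $\xi^*<\theta$ such that, for all finite $u\subseteq\mathcal C$,
\begin{equation}\label{eq-stable}
G_{\xi^*}\cap\bigcap u\neq\emptyset\quad\Longrightarrow\quad G\cap\bigcap u\neq\emptyset.
\end{equation}
By \eqref{eq-singleton}, there are $q\in G_{\xi^*}$ and $\mathcal D\subseteq\mathcal C$ with $\bigcap\mathcal D=\{q\}$. The parameters of this statement are $K$, $G_{\xi^*}$ and $\mathcal C$, so we can find such $q$ and $\mathcal D$ in $M$. For every finite $u\subseteq\mathcal D$, the point $q$ lies in $G_{\xi^*}\cap\bigcap u$, and therefore $G\cap\bigcap u\neq\emptyset$ by \eqref{eq-stable}. By compactness $G$ meets $\bigcap\mathcal D$. That is, $q\in G\cap M$.
\end{proof}

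\subsection{Construction of the system}

We prove a stronger form of Theorem \ref{mainthm}, in which the vectors are taken from a prescribed set.

\begin{theorem}\label{thm-general}
Let $\theta$ be a regular uncountable cardinal and let $X$ be a Banach space with $\fr(B_{X^*})<\theta$. If $A\subseteq X$ and $\dens(A)\geq\theta^{++}$, then there is a biorthogonal system $\langle(x_\eta,g_\eta):\eta<\theta\rangle$ with $x_\eta\in A$ for all $\eta<\theta$.
\end{theorem}

\begin{proof}
Fix a separating family $\mathcal R$ of fewer than $\theta$ rank functions on $B_{X^*}$. By recursion, choose a $\theta$-chain $\langle M_\xi:\xi<\theta\rangle$ and vectors $y_\xi\in A$ so that
\begin{enumerate}[label=(\alph*)]
\item $X,A,\mathcal R\in M_0$,
\item $\langle y_\zeta:\zeta<\xi\rangle\in M_\xi$, and
\item $y_\xi$ is not in the norm closure of $A\cap M_\xi$.
\end{enumerate}
Clause (c) can be met because $|M_\xi|<\dens(A)$. Let $M=\bigcup_{\xi<\theta}M_\xi$ and $E=\{y_\xi:\xi<\theta\}$.

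\begin{claim}\label{claim-vector}
Let $Z\subseteq X^*\cap M$ be a set of fewer than $\theta$ functionals vanishing on $E$, and let $Y\subseteq X$ have density at most $\theta$. Then there is $x\in(A\cap M)\setminus Y$ such that $g(x)=0$ for all $g\in Z$.
\end{claim}

\begin{proof}
By Lemma \ref{lemma-cover}, there is $C\in M$ such that $Z\subseteq C\subseteq X^*$ and $|C|<\theta$. For $\xi<\theta$, let
\[
C_\xi=\{g\in C:g(y_\zeta)=0\text{ for all }\zeta<\xi\}.
\]
These sets belong to $M$ by (b). They decrease with $\xi$ and $|C|<\theta$, so they are constant from some $\xi^*$ on. Thus $C_{\xi^*}$ is the set of all $g\in C$ that vanish on $E$, and in particular $Z\subseteq C_{\xi^*}$. The set
\[
B=\{x\in A:g(x)=0\text{ for all }g\in C_{\xi^*}\}
\]
belongs to $M$ and includes $E$.

We check that $\dens(B)>\theta^+$. Fix $\xi$ with $B\in M_\xi$. If $B$ had a dense subset of size at most $\theta^+$, there would be one in $M_\xi$, and it would be a subset of $A\cap M_\xi$. As $y_\xi\in B$, this contradicts (c).

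Choose a maximal $2^{-n}$-separated subset of $B$ for each $n<\omega$. Their union is dense in $B$, so one of them has size at least $\theta^+$. By elementarity, there are $n<\omega$ and a $2^{-n}$-separated set $W\subseteq B$ of size $\theta^+$ with $W\in M$. Then $W\subseteq M$. Since $\dens(Y)\leq\theta$, at most $\theta$ elements of $W$ lie in $Y$, and any $x\in W\setminus Y$ is as required.
\end{proof}

\begin{claim}\label{claim-functional}
Let $D\in M$ be a subset of $X$, and let $x\in X\cap M$ lie outside $\overline{\spn}(D\cup E)$. Then there is $g\in X^*\cap M$ that vanishes on $D\cup E$ and satisfies $g(x)=1$.
\end{claim}

\begin{proof}
By the Hahn--Banach theorem, for some positive integer $n$ there is an element of $B_{X^*}$ that vanishes on $D\cup E$ and takes the value $1/n$ at $x$. For $\xi<\theta$, let $G_\xi$ be the set of all $g\in B_{X^*}$ that vanish on $D\cup\{y_\zeta:\zeta<\xi\}$ and satisfy $g(x)=1/n$. These sets are nonempty, weak$^*$ closed and decreasing, and they belong to $M$ by (b). Lemma \ref{key-lemma} gives $g_0\in M\cap\bigcap_{\xi<\theta}G_\xi$. Take $g=ng_0$.
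\end{proof}

We now choose $x_\eta\in A\cap M$ and $g_\eta\in X^*\cap M$ by recursion on $\eta<\theta$, so that every $g_\eta$ vanishes on $E$. At stage $\eta$, use Lemma \ref{lemma-cover} to find $D\in M$ with $\{x_\zeta:\zeta<\eta\}\subseteq D\subseteq X$ and $|D|<\theta$. The space $Y=\overline{\spn}(D\cup E)$ has density at most $\theta$. Claim \ref{claim-vector}, applied to $Z=\{g_\zeta:\zeta<\eta\}$, gives $x_\eta\in(A\cap M)\setminus Y$ such that $g_\zeta(x_\eta)=0$ for all $\zeta<\eta$. Claim \ref{claim-functional} then gives $g_\eta\in X^*\cap M$ that vanishes on $D\cup E$ and satisfies $g_\eta(x_\eta)=1$. In particular, $g_\eta(x_\zeta)=0$ for all $\zeta<\eta$. The resulting sequence is biorthogonal.
\end{proof}

\begin{corollary}\label{cor-general}
Every infinite-dimensional Banach space $X$ satisfies
\[
\dens(X)\leq\big(\biort(X)\cdot\fr(B_{X^*})\big)^{++}.
\]
\end{corollary}

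\begin{proof}
Let $\kappa=\biort(X)\cdot\fr(B_{X^*})$. If $\dens(X)\geq\kappa^{+++}$, then Theorem \ref{thm-general}, with $\theta=\kappa^+$ and $A=X$, gives a biorthogonal system of size $\kappa^+$. This is impossible.
\end{proof}

Theorem \ref{mainthm} follows from Corollary \ref{cor-general}, Fact \ref{fact-smooth} and Lemma \ref{lemma-fr}. Since the set $A$ in Theorem \ref{thm-general} need not be closed, we also reach spaces that have no smoothness themselves.

\begin{corollary}
Let $T:X\to Y$ be a bounded operator between Banach spaces. If $B_{Y^*}$ is fragmentable and $\dens(T[X])\geq\aleph_3$, then $X$ has an uncountable biorthogonal system.
\end{corollary}

\begin{proof}
Theorem \ref{thm-general} gives a biorthogonal system $\langle(Tx_\eta,g_\eta):\eta<\omega_1\rangle$ in $Y$. Then $\langle(x_\eta,g_\eta\circ T):\eta<\omega_1\rangle$ is biorthogonal in $X$.
\end{proof}

\begin{remark}
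Lemma \ref{key-lemma} is false for arbitrary compact spaces. Let $\lambda=\theta^{++}$, let $K=\mathcal P(\lambda)$ with the product topology, and take a $\theta$-chain whose proper initial segments belong to its union $M$. Put $\delta_\xi=M_\xi\cap\lambda$ and
\[
G_\xi=\big\{a\subseteq\lambda:a\cap\delta_\xi=\{\delta_\zeta:\zeta<\xi\}\big\}.
\]
If $a$ lies in every $G_\xi$, then the supremum of its first $\theta$ elements is the ordinal $M\cap\lambda$, so $a\notin M$. This is where our argument stops short of Question \ref{q-bound} in general.
\end{remark}

\section{The forcing construction}\label{section-forcing}

We now prove Theorem \ref{mainthm2}. We add a scattered compact space as in \cite{BK}, together with countably many open sets that separate its points. The smooth norm will be defined from these sets.

\begin{definition}[{\cite[Definition 3.1]{BK}}]
A function $f:[\omega_2]^2\to[\omega_2]^{\leq\omega}$ has the \emph{strong property $\Delta$} if $f(\xi,\eta)\subseteq\min\{\xi,\eta\}$ for all $\xi\neq\eta$, and every uncountable $\Delta$-system of finite subsets of $\omega_2$ has distinct members $a,b$ with the following properties.
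\begin{enumerate}[label=($\Delta$\arabic*),leftmargin=3.5em]
\item There is an order-preserving bijection $e:a\to b$ that fixes $a\cap b$ pointwise and satisfies $\xi\leq e(\xi)$ for all $\xi\in a$.
\item If $\xi\in a\setminus b$ and $\eta\in b\setminus a$, then $a\cap\min\{\xi,\eta\}\subseteq f(\xi,\eta)$.
\item If moreover $\tau\in a\cap b$, then $\tau<\xi$ implies $f(\tau,\eta)\subseteq f(\xi,\eta)$, and $\tau<\eta$ implies $f(\tau,\xi)\subseteq f(\xi,\eta)$.
\end{enumerate}
\end{definition}

By \cite[Section 4]{BK}, the existence of such a function is consistent with $\mathrm{ZFC}$. We fix one in the ground model.

Let $\mathbb P$ be the forcing of \cite{JS} and \cite{BK}. Its conditions are the triples $p=(D_p,h_p,i_p)$ such that:
\begin{enumerate}[label=(C\arabic*),leftmargin=3.5em]
\item $D_p$ is a finite subset of $\omega_2$.
\item For $\xi\in D_p$, $h_p(\xi)$ is a subset of $D_p$ with maximum $\xi$.
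\item For $\xi<\eta$ in $D_p$, $i_p(\xi,\eta)$ is a subset of $D_p\cap f(\xi,\eta)$.
\item For $\xi<\eta$ in $D_p$, the set $\bigcup\{h_p(\gamma):\gamma\in i_p(\xi,\eta)\}$ includes
\begin{enumerate}[label=(\alph*)]
\item $h_p(\xi)\setminus h_p(\eta)$, if $\xi\in h_p(\eta)$, and
\item $h_p(\xi)\cap h_p(\eta)$, if $\xi\notin h_p(\eta)$.
\end{enumerate}
\end{enumerate}
We have $q\leq p$ in $\mathbb P$ if $D_q\supseteq D_p$, $i_q$ extends $i_p$, and $h_q(\xi)\cap D_p=h_p(\xi)$ for all $\xi\in D_p$.

Our forcing $\mathbb Q$ consists of the tuples $p=(D_p,h_p,i_p,n_p,o_p)$ such that $(D_p,h_p,i_p)\in\mathbb P$ and:
\begin{enumerate}[label=(C\arabic*),leftmargin=3.5em,start=5]
\item $n_p<\omega$, and $o_p(k)\subseteq D_p$ for each $k<n_p$.
\item If $k<n_p$ and $\xi\in o_p(k)$, then $h_p(\xi)\subseteq o_p(k)$.
\end{enumerate}
We let $q\leq p$ in $\mathbb Q$ if this holds for their $\mathbb P$-parts, $n_q\geq n_p$, and $o_q(k)\cap D_p=o_p(k)$ for all $k<n_p$.

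Here $h_p(\xi)$ approximates a compact open neighbourhood of $\xi$, and $o_p(k)$ approximates the $k$-th separating set. Clause (C6) asks for more than openness requires. This strong form is what passes through the amalgamation below.

\subsection{Density lemmas}

\begin{lemma}\label{dens0}
For every $p\in\mathbb Q$ and $\xi<\omega_2$, there is $q\leq p$ with $\xi\in D_q$.
\end{lemma}

\begin{proof}
If $\xi\notin D_p$, put $D_q=D_p\cup\{\xi\}$ and $h_q(\xi)=\{\xi\}$, let $i_q$ be empty on the new pairs, and leave everything else unchanged. The new pairs fall under case (b) of (C4), with empty intersection.
\end{proof}

\begin{lemma}\label{dens1}
For every $p\in\mathbb Q$ and $\xi<\eta$ in $D_p$, there are $q\leq p$ and $k<n_q$ such that $\xi\in o_q(k)$ and $\eta\notin o_q(k)$.
\end{lemma}

\begin{proof}
Put $n_q=n_p+1$ and $o_q(n_p)=D_p\cap(\xi+1)$, and change nothing else. Clause (C6) for the new set follows from (C2).
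\end{proof}

\subsection{Amalgamation and the chain condition}

We quote the amalgamation lemma for $\mathbb P$, including the formulas for the amalgam given at the start of its proof.

\begin{lemma}[Lemma 2.7 in \cite{BK}]\label{amal-BK}
Let $(D_1,h_1,i_1)$ and $(D_2,h_2,i_2)$ be in $\mathbb P$, and let $R=D_1\cap D_2$. Suppose that $a=D_1$ and $b=D_2$ satisfy \textup{($\Delta$1)--($\Delta$3)} with bijection $e$, that $e[h_1(\xi)]=h_2(e(\xi))$ for all $\xi\in D_1$, and that $i_1$ and $i_2$ agree on pairs from $R$. For $\eta\in D_2$, let $\delta(\eta)$ be the least $\tau\in R$ with $\eta\in h_2(\tau)$, if there is one. Then the two conditions have a common extension $(D_1\cup D_2,h,i)$ such that
\[
h(\xi)=
\begin{cases}
h_1(\xi)\cup\delta^{-1}[h_1(\xi)], &\text{if }\xi\in D_1,\\
h_2(\xi)\cup e^{-1}[h_2(\xi)], &\text{if }\xi\in D_2.
\end{cases}
\]
In particular, for $\xi\in D_1$ and $\eta\in D_2$, we have $\xi\in h(\eta)$ if and only if $e(\xi)\in h(\eta)$.
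\end{lemma}

\begin{lemma}\label{amal}
For each $\alpha<\omega_1$, let $p_\alpha\in\mathbb Q$ and let $s_\alpha$ be a finite sequence of elements of $D_{p_\alpha}$. Then there are $\alpha\neq\beta$ and $q\leq p_\alpha,p_\beta$ such that $s_\alpha$ and $s_\beta$ have the same length and, for all indices $j,l$,
\[
s_\alpha(j)\in h_q(s_\beta(l))\quad\text{if and only if}\quad s_\beta(j)\in h_q(s_\beta(l)).
\]
\end{lemma}

\begin{proof}
There are only countably many isomorphism types of the structures $(D_{p_\alpha},<,h_{p_\alpha},n_{p_\alpha},o_{p_\alpha},s_\alpha)$, so we may assume that they are all isomorphic. If uncountably many of them have the same domain, then $(p_\alpha,s_\alpha)=(p_\beta,s_\beta)$ for some $\alpha\neq\beta$, and we take $q=p_\alpha$. Otherwise, we may assume that the domains are distinct and form a $\Delta$-system with root $R$. Since the values of $f$ are countable, we may also assume that the functions $i_{p_\alpha}$ agree on pairs from $R$.

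The strong property $\Delta$ now gives $\alpha\neq\beta$ such that the $\mathbb P$-parts of $p_\alpha$ and $p_\beta$ satisfy the hypotheses of Lemma \ref{amal-BK}. We use the subscripts $1$ and $2$ for their components. Let $(D_1\cup D_2,h,i)$ be the amalgam, let $n$ be the common value of $n_1$ and $n_2$, and put $o(k)=o_1(k)\cup o_2(k)$ for $k<n$. The map $e$ is the isomorphism between the two structures and fixes $R$. Hence $e[o_1(k)]=o_2(k)$ and $o_1(k)\cap R=o_2(k)\cap R$. It follows that $o(k)\cap D_1=o_1(k)$ and $o(k)\cap D_2=o_2(k)$.

It remains to verify (C6). Let $\xi\in o(k)$.

\textbf{Case 1.} Suppose that $\xi\in o_1(k)$. Then $h_1(\xi)\subseteq o_1(k)$. If $\eta\in\delta^{-1}[h_1(\xi)]$, then $\delta(\eta)\in o_1(k)\cap R\subseteq o_2(k)$, and so $\eta\in h_2(\delta(\eta))\subseteq o_2(k)$. Thus $h(\xi)\subseteq o(k)$.

\textbf{Case 2.} Suppose that $\xi\in o_2(k)$. Then $h_2(\xi)\subseteq o_2(k)$, and so $e^{-1}[h_2(\xi)]\subseteq o_1(k)$. Again $h(\xi)\subseteq o(k)$.

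Therefore $q=(D_1\cup D_2,h,i,n,o)$ is a common extension of $p_\alpha$ and $p_\beta$. Since $e(s_\alpha(j))=s_\beta(j)$, the required equivalence is the last assertion of Lemma \ref{amal-BK}.
\end{proof}

\begin{corollary}\label{ccc}
$\mathbb Q$ has the countable chain condition, and so it preserves cardinals.
\end{corollary}

\subsection{The generic space}

Let $G$ be $\mathbb Q$-generic over $V$. In $V[G]$, for $\xi<\omega_2$ and $k<\omega$, define
\[
h(\xi)=\bigcup\{h_p(\xi):p\in G,\ \xi\in D_p\},\qquad
O_k=\bigcup\{o_p(k):p\in G,\ k<n_p\}.
\]
Let $L$ be $\omega_2$ with the topology generated by the sets $h(\xi)$ and their complements. Since $\max h(\xi)=\xi$, the space $L$ is Hausdorff. It is scattered, because the least element of any nonempty set is isolated in it. The next lemma is proved as in \cite{JS}.

\begin{lemma}\label{compact}
Every $h(\xi)$ is compact.
\end{lemma}

\begin{proof}
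We use induction on $\xi$ and Alexander's subbase lemma. Given a cover of $h(\xi)$ by subbasic sets, pick a member $U$ containing $\xi$. It suffices to cover the closed set $h(\xi)\setminus U$ by finitely many $h(\gamma)$ with $\gamma<\xi$, for then this set is compact by the induction hypothesis.

If $U=h(\eta)$, then either $\eta=\xi$ and there is nothing to cover, or $\eta>\xi$ and (C4)(a) applies. If $U=L\setminus h(\eta)$, then either $\eta<\xi$ and $h(\eta)$ is a cover, or $\eta>\xi$ and (C4)(b) applies. In both uses of (C4), the finite set $i_p(\xi,\eta)\subseteq\xi$ is the same for all $p\in G$ with $\xi,\eta\in D_p$, so the inclusion passes to the generic sets.
\end{proof}

Let $K=L\cup\{\infty\}$ be the one-point compactification of $L$. It is scattered and has weight $\aleph_2$. Hence $\dens(C(K))=\aleph_2$, the lower bound being witnessed by the characteristic functions of the sets $h(\xi)$. Every Radon measure on a scattered compact space is purely atomic, so $C(K)^*=\ell_1(K)$.

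\begin{lemma}\label{spread}
No finite power of $K$ has an uncountable discrete subspace.
\end{lemma}

\begin{proof}
A finite power of $K$ is a finite union of copies of finite powers of $L$, so it is enough to treat $L^m$. Suppose that $p$ forces that $\dot t_\alpha\in L^m$, for $\alpha<\omega_1$, have basic neighbourhoods $\dot W_\alpha$ such that $\dot t_\alpha\notin\dot W_\beta$ whenever $\alpha\neq\beta$. Each $\dot W_\alpha$ is a product of finite intersections of sets $h(\gamma)$ and their complements.

Choose $p_\alpha\leq p$ deciding $\dot t_\alpha$ and the finitely many ordinals $\gamma$ that occur in $\dot W_\alpha$. Let $s_\alpha$ list first the $m$ coordinates of $\dot t_\alpha$ and then these ordinals. By Lemma \ref{dens0}, we may assume that all of them lie in $D_{p_\alpha}$. Take $\alpha$, $\beta$ and $q$ as in Lemma \ref{amal}. Then $q$ forces that, for every $j<m$ and every $\gamma$ occurring in $\dot W_\beta$, the $j$-th coordinate of $\dot t_\alpha$ is in $h(\gamma)$ exactly when that of $\dot t_\beta$ is. So $q$ forces $\dot t_\alpha\in\dot W_\beta$, a contradiction.
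\end{proof}

\begin{lemma}\label{nobiort}
$C(K)$ has no uncountable biorthogonal system.
\end{lemma}

\begin{proof}
Suppose that $\langle(x_\alpha,\mu_\alpha):\alpha<\omega_1\rangle$ is biorthogonal. After rescaling, $\|x_\alpha\|=1$ for all $\alpha$. Choose finitely supported measures $\nu_\alpha$ with rational coefficients such that $\|\mu_\alpha-\nu_\alpha\|<1/2$. Passing to an uncountable subset, we may assume that there are $m$ and $a_0,\dots,a_{m-1}$, independent of $\alpha$, and points $t_\alpha\in K^m$ such that $\nu_\alpha(x)=\sum_{j<m}a_jx(t_\alpha(j))$ for all $x\in C(K)$. The open set
\[
\Big\{t\in K^m:\sum_{j<m}a_jx_\beta(t(j))>1/2\Big\}
\]
contains $t_\alpha$ if and only if $\alpha=\beta$. This contradicts Lemma \ref{spread}.
\end{proof}

\subsection{Conclusion}

We finish by defining the norm. Its existence also follows from Smith's theorem on Gruenhage compacta \cite{Smith}, but our case has a short direct proof.

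\begin{lemma}\label{norm}
$C(K)$ has an equivalent norm whose dual norm is strictly convex.
\end{lemma}

\begin{proof}
By (C6), $\xi\in O_k$ implies $h(\xi)\subseteq O_k$, so each $O_k$ is open in $K$. By Lemmas \ref{dens0} and \ref{dens1}, for any two points of $K$, one of the sets $L,O_0,O_1,\dots$ contains exactly one of them. Let $\langle W_n:n<\omega\rangle$ list the finite intersections of these sets, with $W_0=K$. The $\sigma$-algebra generated by the sets $W_n$ then contains all singletons.

For $\mu\in C(K)^*$, let
\[
N(\mu)=\Big(\sum_{n<\omega}2^{-n}\,|\mu|(W_n)^2\Big)^{1/2}.
\]
The quantity $|\mu|(W_n)$ is the supremum of $\mu(x)$ over all $x\in C(K)$ of norm at most $1$ with support in $W_n$, so it is a weak$^*$ lower semicontinuous seminorm. Moreover, $\|\mu\|\leq N(\mu)\leq\sqrt2\,\|\mu\|$. Thus $N$ is an equivalent weak$^*$ lower semicontinuous norm, and hence it is the dual of an equivalent norm on $C(K)$.

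Suppose that $N(\mu)=N(\nu)=N(\sigma)$, where $\sigma=(\mu+\nu)/2$. Write $a_n=|\mu|(W_n)$, $b_n=|\nu|(W_n)$ and $c_n=|\sigma|(W_n)$. Since $c_n\leq(a_n+b_n)/2$, we have
\[
\frac{a_n^2+b_n^2}{2}-c_n^2\geq\frac{(a_n-b_n)^2}{4}\geq0.
\]
The sum of the left-hand sides, with weights $2^{-n}$, is $0$. So $a_n=b_n=c_n$ for all $n$. The finite measures $|\mu|$ and $|\nu|$ therefore agree on a family that contains $K$ and is closed under finite intersections, and hence on the $\sigma$-algebra it generates. In particular, $|\mu(\{t\})|=|\nu(\{t\})|$ for all $t\in K$. The equality $a_0=b_0=c_0$ says that $\|\mu+\nu\|=\|\mu\|+\|\nu\|$ in $\ell_1(K)$, so $\mu(\{t\})$ and $\nu(\{t\})$ never have opposite signs. We conclude that $\mu=\nu$.
\end{proof}

A norm with a strictly convex dual norm is G\^ateaux smooth (see \cite[Chapter II]{DGZ}). Hence, by Corollary \ref{ccc} and Lemmas \ref{nobiort} and \ref{norm}, the space $C(K)$ has all the required properties in $V[G]$. This proves Theorem \ref{mainthm2}.

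\end{document}
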